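# Dynamics of Limit Cycle Oscillator Subject to Weak Noise: All Orders and Heavy Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase reduction for colored non-Gaussian noise gives the mean frequency and the Lyapunov exponent of an oscillator to second order in the noise amplitude $\sigma$, and it requires a finite noise variance. Here we remove both restrictions for linearly filtered Lévy noise. For any noninteger tail index $\alpha>1$, we prove that the two quantifiers have a power expansion up to order $\alpha$, followed by a term $\propto\sigma^\alpha$, and we determine all the coefficients. The singular term is an integral over the finite-amplitude phase response. For infinite variance it dominates, the phase becomes a Lévy process, and the Lyapunov exponent can be positive. We solve an example in which arbitrarily weak common noise desynchronizes oscillators.

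---

Self-sustained oscillations of neurons, lasers, chemical reactions, and circuits are commonly described by a single phase variable [1]. Weak noise shifts the mean frequency and makes the phase diffuse. It also makes the leading Lyapunov exponent negative, so that identical oscillators receiving a common noise synchronize [2]. The role of the amplitude in these effects was first clarified for Gaussian noise [3]. Goldobin, Teramae, Nakao, and Ermentrout [4] then treated colored non-Gaussian noise by a formal second-order expansion. They expressed the quantifiers through the noise correlation function, found that the amplitude drops out of the Lyapunov exponent, and gave numerical evidence that a finite variance suffices. Later work derived effective long-time equations [5], refined the treatment of the amplitude [6], and proved the leading-order phase diffusion for white Gaussian noise [7].

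These theories, however, rest on second moments. They do not give the terms through which non-Gaussian statistics enter, and they fail for infinite variance. Strong impulses have been treated by random phase maps [8], assuming that the oscillator returns to the cycle between impulses. In this paper we consider colored noise made of overlapping pulses of all sizes. We derive rigorously the weak-noise expansion of the mean frequency and the Lyapunov exponent to every order allowed by the noise moments, together with the first singular term. Fractional powers are known in linear problems, namely in localization by power-law disorder [9] and, for a different reason, in certain random matrix products [10]. To our knowledge, no such expansion was available for limit cycles.

We start with the phase–amplitude equations of Ref. [4] for an $N$-dimensional oscillator with state $X=(\phi,r)$ and an $M$-component input $u=\sigma\eta$:

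$$\dot\phi=\omega+f(\phi,r)\cdot u(t),\tag{1}$$

$$\dot r=-\Lambda r+g(\phi,r)\,u(t).\tag{2}$$

Here $\omega>0$ and $|e^{-\Lambda t}|\le e^{-\lambda t}$ with $\lambda>0$. The functions $f$ and $g$ are $2\pi$-periodic in $\phi$ and have bounded derivatives of all orders, and $g$ is bounded. The noise is

$$\eta(t)=\int_{-\infty}^tK(t-s)\,dL(s),\qquad |K(t)|\le Ce^{-\gamma t},\quad\gamma>0,\tag{3}$$

where $K$ is a matrix kernel and $L$ is a zero-mean vector Lévy process with linearly independent components. This class includes Gaussian colored noise, shot noise, and colored stable noise.

Let $\nu(da)$ be the rate of jumps of $L$ of size $a$. For some noninteger $\alpha>1$ we assume

$$\nu(|a|>x)=O(x^{-\alpha}),\qquad x\to\infty.\tag{4}$$

We speak of a *power-law tail* if, moreover,

$$\nu(da)=c(a)\,\nu_\alpha(da)\quad\text{for }|a|>1,\tag{5}$$

where $c$ is bounded, $c(a)\to1$ as $|a|\to\infty$, and the measure $\nu_\alpha$ is homogeneous of degree $-\alpha$. For scalar $L$ this means $\nu_\alpha(da)=c_\pm|a|^{-1-\alpha}da$ for $a\gtrless0$.

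We consider any stationary ergodic regime whose past is independent of the future increments of $L$. Its mean frequency is $\Omega=\langle\dot\phi\rangle$, and $\lambda_0$ is the leading Lyapunov exponent of the full system (1)–(2). All estimates are uniform over such regimes.

The results involve the response to a single pulse. For the solution starting from $X$ with an integrable input $u$, define

$$\Theta(X,u)=\lim_{t\to\infty}[\phi(t)-\omega t],\qquad \Delta_b(\phi)=\Theta\big((\phi,0),Kb\big)-\phi.\tag{6}$$

Thus $\Delta_b$ is the phase response curve for the pulse $K(t)b$ of finite size $b$. We treat two quantifiers $Q$ together.

* For $Q=\Omega-\omega$ we put $q_b=\Delta_b$ and assume that $f$ is bounded.
* For $Q=\lambda_0$ we put $q_b=\ln|1+\Delta_b'|$, where the prime denotes $\partial_\phi$. We assume that the phase senses every amplitude direction: for all $\phi$ and $r\ne0$,

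$$R(\phi+\omega s)e^{-\Lambda s}r\not\equiv0\ \text{ on } s\ge0,\qquad R(\phi)=\int_0^\infty K(t)^{\top}\partial_rf(\phi+\omega t,0)\,e^{-\Lambda t}dt.\tag{7}$$

For a planar oscillator, condition (7) just says $R\not\equiv0$. Let $k=\lfloor\alpha\rfloor$, let $q_b^{[k]}$ be the Taylor polynomial of $q_b$ of degree $k$ at $b=0$, and let $\langle\dots\rangle_\phi$ be the uniform phase average. In the auxiliary material we prove three statements for $\sigma\to0$.

**(a) Regular terms.** Under condition (4),

$$Q=\sum_{2\le j<\alpha}Q_j\sigma^j+O\big(\sigma^\alpha\ln\sigma^{-1}\big).\tag{8}$$

The coefficient $Q_j$, given by Eq. (A13), is a polynomial in the cumulants of $L(1)$ of order at most $j$. If all moments are finite, Eq. (8) is a complete asymptotic series.

**(b) Singular term.** For a power-law tail,

$$Q=\sum_{2\le j<\alpha}Q_j\sigma^j+Q_\alpha\sigma^\alpha+o(\sigma^\alpha),\qquad Q_\alpha=\int\big\langle q_b-q_b^{[k]}\big\rangle_\phi\,\nu_\alpha(db),\tag{9}$$

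provided the double integral over $b$ and $\phi$ converges absolutely. For the frequency this is automatic, since $|\Delta_b|\le C|b|$.

**(c) Reduced phase dynamics.** For a power-law tail with $1<\alpha<2$, the process $\phi(t/\sigma^\alpha)-\phi(0)-\omega t/\sigma^\alpha$ converges in finite-dimensional distributions to the Lévy process with characteristic function $e^{t\Psi(y)}$, where

$$\Psi(y)=\int\big\langle e^{iy\Delta_b}-1-iy\Delta_b^{[1]}\big\rangle_\phi\,\nu_\alpha(db).\tag{10}$$

This statement needs neither bounded $f$ nor condition (7). In particular, the phase coherence decays at the rate $\sigma^\alpha\int\langle1-\cos\Delta_b\rangle_\phi\,\nu_\alpha(db)$.

The lowest regular terms are explicit. Take scalar $\eta$ and $L$, let $\kappa_j$ be the cumulants of $L(1)$, and write $\Delta_b=bZ_1+b^2Z_2+b^3Z_3+\dots$. Then

$$\begin{aligned}
\Omega-\omega:&\quad Q_2=\kappa_2\langle Z_2\rangle_\phi,&&Q_3=\kappa_3\langle Z_3\rangle_\phi,\\
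\lambda_0:&\quad Q_2=-\tfrac12\kappa_2\langle Z_1'^2\rangle_\phi,&&Q_3=\kappa_3\big\langle\tfrac13Z_1'^3-Z_1'Z_2'\big\rangle_\phi.
\end{aligned}\tag{11}$$

Denote by $f_0,f_1,g_0$ the values of $f,\partial_rf,g$ on the cycle, and put $\phi_t=\phi+\omega t$. Iteration of Eqs. (1)–(2) gives $Z_1=\int_0^\infty K(t)f_0(\phi_t)\,dt$ and

$$Z_2=\int_0^\infty\!dt\int_0^t\!ds\,K(t)K(s)\big[f_0'(\phi_t)f_0(\phi_s)+f_1(\phi_t)e^{-\Lambda(t-s)}g_0(\phi_s)\big].$$

The noise correlation function at lag $s$ is $\kappa_2\int K(t)K(t+s)\,dt$, so the two coefficients $Q_2$ are those of Eqs. (6) and (8) in Ref. [4]. Statement (a) thus proves those formulas for the noise (3) whenever a moment of order above two is finite.

The remainder $O(\sigma^4)$ quoted there for $\lambda_0$ does not hold in general. For $2<\alpha<3$ the next term is $\propto\sigma^\alpha$, and for skewed noise with lighter tails it is $\propto\sigma^3$. For short positive pulses of unit area, Eq. (11) tends to

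$$Q_3=\kappa_3\big\langle\tfrac1{12}f_0'^3+\tfrac12f_0''f_1g_0\big\rangle_\phi,$$

so the amplitude enters the Lyapunov exponent already at third order.

The singular term has a simple origin. As $\sigma$ decreases, pulses of size $b=\sigma a\sim1$ become rarer, with rate $\sigma^\alpha\nu_\alpha(db)$, but each still probes the nonlinear response. For $\alpha<2$ they give the leading term, which therefore cannot be found from $f_0$ alone.

This affects the sign of $\lambda_0$. If all the maps $\phi\mapsto\phi+\Delta_b(\phi)$ are monotone, as they are for a closed phase equation, Jensen's inequality gives $\langle q_b\rangle_\phi\le0$ [8]. Then $Q_\alpha\le0$ for $\alpha<2$. Amplitude excursions, however, can fold these maps.

Now we show that folding can reverse the sign. Let $L$ be scalar, and let the oscillator receive three delayed copies of one signal, $\eta_i(t)=L(t-i+1)-L(t-i)$:

$$\dot\phi=\omega+\sigma r\,\eta_2+\sigma\varepsilon\sin\phi\;\eta_3,\qquad \dot r=-\lambda r+\sigma\sin\phi\;\eta_1.\tag{12}$$

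Condition (7) holds, since $R=\int_1^2e^{-\lambda t}dt>0$. A pulse acts through the three channels in turn. For $\varepsilon=0$, direct integration gives

$$\Delta_b=Bb^2\sin(\phi+\chi),\qquad Be^{i\chi}=\frac{(1-e^{-\lambda})(e^{i\omega}-e^{-\lambda})}{\lambda(\lambda+i\omega)},\qquad B>0.$$

The integral (9) converges absolutely. For $\alpha<4$ one has $\langle q_b^{[k]}\rangle_\phi=0$, while $\langle q_b\rangle_\phi=\frac12\langle\ln|1-B^2b^4\cos^2\phi|\rangle_\phi$. Using $\int_0^\infty t^{-1-x}\ln|1-t|\,dt=(\pi/x)\cot\pi x$ with $x=\alpha/4$, we obtain

$$\lambda_0=(c_++c_-)\frac{\pi}{2\alpha}\cot\frac{\pi\alpha}{4}\,\big\langle|B\cos\phi|^{\alpha/2}\big\rangle_\phi\,\sigma^\alpha+o(\sigma^\alpha).\tag{13}$$

The coefficient is positive for $1<\alpha<2$ and negative for $2<\alpha<4$.

The effect survives a nonzero linear phase response. For $\varepsilon\ne0$, the third channel adds $\varepsilon b\int_2^3\cos\phi(t)\,dt$ to $q_b$. This term is bounded by $|\varepsilon b|$, and its phase average is $O(\varepsilon b^2)$ for small $b$. For fixed $\alpha<2$ it changes $Q_\alpha$ by $O(\varepsilon)$, so $Q_\alpha$ stays positive for small $\varepsilon$. For $\alpha>2$, Eq. (11) gives $Q_2=-\kappa_2\varepsilon^2\omega^{-2}\sin^2(\omega/2)$, which is negative for $\omega\notin2\pi\mathbb Z$.

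One fixed oscillator thus has $\lambda_0<0$ under weak noise with $\alpha>2$, and $\lambda_0>0$ under arbitrarily weak noise of infinite variance. By contrast, shear-induced chaos near a fixed limit cycle under Gaussian noise needs a noise amplitude above a threshold [11].

Summarizing, we have obtained the mean frequency and the Lyapunov exponent of a noisy oscillator to all orders below the tail index, the singular term that follows, and the reduced phase dynamics for infinite variance. Synchronization by weak common noise can fail when the variance diverges. The proofs cover noise of the form (3), which does not include the phase noise or the multiplicatively generated noises simulated in Ref. [4]. The global bounds on $f$ and $g$ exclude pulses that reach a phaseless point or another basin. For an integer tail index we obtain only Eq. (8) with any smaller $\alpha$, and we have not expanded the phase diffusion constant to higher orders.

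---

# Auxiliary material

Here we prove statements (a)–(c). We follow the asymptotic phase that the oscillator would reach if the source $L$ were switched off, a device related to Gordin's martingale approximation [12]. The regular terms come from a corrector expansion in the spirit of Ref. [13]. Separating large from small jumps is a standard tool for heavy tails [14].

Throughout, $\sigma$ is small, $\ell=\ln\sigma^{-1}$, and $C$ denotes constants independent of $\sigma$ and of the regime. We write $\mathbb E[A;E]$ for the expectation of $A$ restricted to the event $E$. For the frequency, all references to the tangent vector are to be dropped.

## Discrete-time description

*Deterministic bounds.* Let $\|u\|_1=\int_0^\infty|u|\,dt$. The tangent vector $v=(\delta\phi,\delta r)$ obeys a linear equation with matrix $\mathrm{diag}(0,-\Lambda)+O(|u(t)|)$, whose forward propagator is bounded by $e^{C\|u\|_1}$. Every derivative of $X(t)$ with respect to $(X(0),u)$ obeys the same equation, with an integrable forcing built from lower derivatives. By induction, for each $j\ge1$ and uniformly in $t$,

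$$|D^jX(t)|+|D^j\Theta|\le C_j\,e^{C_j(|r(0)|+\|u\|_1)}.\tag{A1}$$

Gronwall's inequality for $e^{\lambda t}|\delta r|$ also gives

$$|\delta r(t)|\le e^{C\|u\|_1}\Big[e^{-\lambda t}|\delta r(0)|+C\int_0^te^{-\lambda(t-s)}|u(s)|\,|\delta\phi(s)|\,ds\Big].\tag{A2}$$

*Noise in one step.* Fix a time step $T$ and $0<\mu<\min(\lambda,\gamma)$. We use the Hilbert norm $\|u\|^2=\int_0^\infty e^{2\mu t}|u|^2dt$, for which $\|u\|_1\le C\|u\|$. Put $K_s(t)=K(t-s)$ for $t\ge0$, with $K=0$ at negative arguments, and define

$$h_n=\sigma\int_{-\infty}^0K_s\,dL(nT+s),\qquad w_{n+1}=\sigma\xi_{n+1}=\sigma\int_0^TK_s\,dL(nT+s).$$

Here $h_n$ is the future input already determined at time $nT$, and the $w_n$ are independent, identically distributed, and of zero mean. The input during the next step is $h_n+w_{n+1}$. Its left shift by $T$ is $h_{n+1}$, and this shift contracts the norm by $e^{-\mu T}$.

Write $\xi=\xi^0+\sum_iK_{s_i}a_i$, where the sum runs over the Poisson number of jumps with $|a_i|>1$. The remaining part $\xi^0$ has all moments. Condition (4) gives $\mathbb P(\|\xi\|>x)\le Cx^{-\alpha}$. Hence, for $0\le j\le k$,

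$$\mathbb E[\|w\|^j;\|w\|>x]\le C\sigma^\alpha x^{j-\alpha},\qquad \mathbb E[\|w\|^{k+1};\|w\|\le x]\le C\sigma^\alpha x^{k+1-\alpha}.\tag{A3}$$

Let $a$ be the largest of the jumps $a_i$, let $s$ be its time, and put $b=\sigma a$ (with $b=0$ if there is none). Two jumps exceed $\sigma^{-3/4}$ with probability $O(\sigma^{3\alpha/2})$. The probability of more than $\sigma^{-1/12}$ jumps, or of $\|\xi^0\|>\sigma^{-5/6}$, is smaller than any power of $\sigma$. Therefore

$$\|w-K_sb\|\le C\sigma^{1/6}\quad\text{except with probability }O(\sigma^{3\alpha/2}).\tag{A4}$$

For a power-law tail and fixed $\rho>0$, the law of $(b,s)$ on $\{|b|>\rho\}\times[0,T]$ is

$$\sigma^\alpha c(b/\sigma)\,[1-O(\sigma^\alpha)]\,\nu_\alpha(db)\,ds,\tag{A5}$$

where the bracket is the probability that no larger jump occurs.

*Markov chain.* The state $S_n$ consists of $\phi$ modulo $2\pi$, $r$, $h$, and the direction of $v$, all at time $nT$. Put $Y=\|h\|+c_0|r|$. Since $|r_{n+1}|\le e^{-\lambda T}|r_n|+C\|h_n+w_{n+1}\|$, for small $c_0>0$ there is $\beta\in(e^{-\mu T},1)$ with

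$$Y_{n+1}\le\beta\,(Y_n+\|w_{n+1}\|).\tag{A6}$$

In a stationary regime, iteration of (A6) and a union bound give $\mathbb EY\le C\sigma$ and $\mathbb P(Y>x)\le C(\sigma/x)^\alpha$. The same contraction provides the tightness needed for a stationary regime to exist, by the Krylov–Bogolyubov argument.

Let $d_n=\phi_{n+1}-\phi_n-\omega T$ for the frequency, and $d_n=\ln(|v_{n+1}|/|v_n|)$ for the exponent. In both cases $|d_n|\le C(1+Y_n+\|w_{n+1}\|)$.

The chain has a stationary law with $TQ=\mathbb Ed_0$. For the frequency this is the definition. For the exponent, choose $v_0$ uniformly on the unit sphere, independently of everything else. Oseledets' theorem and uniform integrability give $n^{-1}\mathbb E\ln|v_n|\to T\lambda_0$. The time-averaged laws of $S_n$ are tight, because their $(\phi,r,h)$ marginal is fixed. The transition is continuous, so any limit point is the required law. We work with this law from now on.

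Let $u_n$ be the input on $t\ge0$ when $L$ is frozen at time $nT$. Define

$$\begin{aligned}\theta_n&=\Theta(X_0,u_n)=\Theta(X_n,h_n)-n\omega T,\\ p_n&=\partial_X\Theta(X_0,u_n)\,v_0=\partial_X\Theta(X_n,h_n)\,v_n.\end{aligned}\tag{A7}$$

For $Y_n\le1$, Eq. (A1) gives $p_n=\delta\phi_n+O(Y_n)|v_n|$.

*Vicinity of the cycle.* Put $z=\delta r/\delta\phi$ and $G=\{Y\le\delta,\ |z|\le1\}$, with a small fixed $\delta$. Call a step *quiet* if $\|w\|\le(1-\beta)\delta$ and *loud* otherwise. Loud steps have probability $O(\sigma^\alpha)$.

For a quiet step from $G$, the tangent map is $\mathrm{diag}(1,e^{-\Lambda T})+O(Y_0+\|w_1\|)$. Hence

$$|z_1|\le\beta|z_0|+C(Y_0+\|w_1\|).$$

Together with (A6), this shows that only a loud step can leave $G$. By stationarity, entrances into $G$ also have probability $O(\sigma^\alpha)$. Averaging the last inequality then gives $\mathbb E[|z|;G]\le C\sigma$.

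## Return to the cycle

A large pulse can turn $v$ almost along an isochron, and $v$ then decays. We show that the ordinary fluctuations of the noise end this decay within a time $O(\ell)$. Let $\tau$ be the first $n\ge1$ with $S_n\in G$. We claim that, from any initial state,

$$\mathbb E\tau\le C\ln[(2+Y_0)/\sigma].\tag{A8}$$

Choose $C_1$ so that (A6) implies $\mathbb E[Y_{n+1}|S_n]\le\beta^{1/2}Y_n$ whenever $Y_n>C_1\sigma$. The waiting time for $Y\le C_1\sigma$ exceeds $n$ with probability at most $\beta^{n/2}Y_0/(C_1\sigma)$. Its mean thus obeys the bound (A8).

Now let $Y_0\le C_1\sigma$ and $|v_0|=1$. Consider a trial of $W=O(\ell)$ steps, where $W$ is the least integer with $\beta^W\le\sigma^2$. With probability tending to one, $\sum_{n\le W}\|w_n\|\le\sigma^{3/4}$. On this event $\|u_W\|_1$ and $Y_W$ are $O(\sigma^{3/4})$, and (A2) gives

$$|\delta r_W|\le C\sigma^{3/4}\big(|\delta\phi_0|+\sigma^{3/4}\big).$$

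To conclude that $S_W\in G$, it suffices to show $|\delta r_W|=o(|p_W|)$. If $|\delta\phi_0|\ge\sigma^{1/2}$, this follows from $p_W=\delta\phi_0+O(\sigma^{3/4})$.

Otherwise $|\delta r_W|=O(\sigma^{5/4})$. Expanding (A7) to first order in $r_0$ and $u_W$, we find

$$p_W=\delta\phi_0+\int_0^\infty u_W(t)\cdot\partial_rf(\phi_0+\omega t,0)\,e^{-\Lambda t}\delta r_0\,dt+O(\sigma^{5/4}).$$

Thus $p_W/\sigma=x+V+o(1)$ in probability, uniformly in the initial state. Here $x$ is determined by that state, and

$$V=\int_0^\infty\big[R(\phi_0+\omega s)e^{-\Lambda s}\delta r_0\big]\cdot dL(s).$$

The integrand is continuous and, by (7), not identically zero. Hence $V$ is not almost surely constant. It depends continuously in $L^1$ on $(\phi_0,\delta r_0)$, which ranges over the compact set $\frac12\le|\delta r_0|\le1$.

There is therefore $c_1>0$ such that $\mathbb P(|x+V|\ge c_1)\ge c_1$ for all $x$ and all parameters. Otherwise $x_m+V_m\to0$ in probability along a sequence with convergent parameters, and the limiting $V$ would be constant.

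So each trial ends in $G$ with probability at least $c_1/2$. After a failure we wait again for $Y\le C_1\sigma$ and repeat. Since $\mathbb EY_W\le C\sigma$, a trial and the following wait have mean length $O(\ell)$. The mean number of trials is bounded, which proves (A8).

For $S_0\in G$, put $\Gamma=\theta_\tau-\theta_0$ for the frequency and $\Gamma=\ln|p_\tau/p_0|$ for the exponent. This differs from $\sum_{n<\tau}d_n$ by the increment of a function bounded on $G$, namely $\Theta-\phi$ or $\ln(|p|/|v|)$. Summing (A6), we obtain $|\Gamma|\le C(\tau+\sum_{n\le\tau}\|w_n\|)$.

Let $\mathcal F_W$ be the history up to step $W$. Applying (A8) at that step, and Wald's identity to the later $w_n$, gives

$$\mathbb E\big[\tau+|\Gamma|\;\big|\;\mathcal F_W\big]\le C\Big(\ell+\sum_{n\le W}\|w_n\|\Big).\tag{A9}$$

We now use Kac's formula [15]. If a stationary sequence visits $G$ almost surely, then $\mathbb Ed_0=\mathbb E[\sum_{n<\tau}d_n;G]$ for every integrable stationary observable $d_n$, and the return map preserves the measure restricted to $G$. The bounded increments therefore average to zero, and

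$$TQ=\mathbb E[\Gamma;G],\qquad 1-\mathbb P(G)=\mathbb E[\tau-1;G]=O(\sigma^\alpha\ell).\tag{A10}$$

The last estimate follows from (A3) and (A9), because $\tau=1$ after a quiet step.

## Regular terms

Choose $T$ so that $\omega T/2\pi$ is the golden mean. On $G$ write $S=(\phi,\zeta)$ with $\zeta=(r,h,z)$. Let $\mathcal A$ be the class of bounded functions on $G$ with bounded derivatives of all orders, and put $\overline A=\langle A(\phi,0)\rangle_\phi$.

For a quiet step, $S_1=F(S_0,w_1)$ and $\Gamma=H(S_0,w_1)$, where

$$H(S,w)=\Theta(X,h+w)-\Theta(X,h)\quad\text{or}\quad H(S,w)=\ln\frac{\partial_X\Theta(X,h+w)\,v}{\partial_X\Theta(X,h)\,v}.$$

By (A1), $F$ and $H$ have bounded derivatives of all orders. Let $\mathcal T(S,w)$ be the Taylor polynomial of $H$ of degree $k$ at $w=0$.

On quiet steps $|\Gamma-\mathcal T|\le C\|w_1\|^{k+1}$. On loud steps we use (A9) and $|\mathcal T|\le C\|w_1\|^k$. By (A3),

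$$\mathbb E[\Gamma-\mathcal T;G]=O(\sigma^\alpha\ell).\tag{A11}$$

It remains to expand $\mathbb E[\mathcal T;G]=\sum_{j=2}^k\sigma^j\,\mathbb E[A_j;G]$, where the linear term has vanished because $\mathbb E\xi=0$. Here and below, for $2\le j\le k$ and $U\in\mathcal A$,

$$A_j=\frac1{j!}\,\mathbb E\,\partial_w^jH\big|_{w=0}(\xi,\dots,\xi),\qquad \mathcal L_jU=\frac1{j!}\,\mathbb E\,\partial_w^j(U\circ F)\big|_{w=0}(\xi,\dots,\xi).$$

These expectations are over $\xi$ only, and both functions belong to $\mathcal A$.

Let $F_0=F(\cdot,0)$. For every $A\in\mathcal A$, the equation $U-U\circ F_0=A-\overline A$ has a solution $U=\mathcal RA\in\mathcal A$, namely

$$\mathcal RA(S)=\sum_{m\ne0}\frac{\hat A_m\,e^{im\Theta}}{1-e^{im\omega T}}+\sum_{n\ge0}\big[A(F_0^nS)-A(\Theta+n\omega T,0)\big].$$

Here $\Theta=\Theta(X,h)$, and $\hat A_m$ are the Fourier coefficients of $A(\phi,0)$. The equation is verified by substitution, using $\Theta\circ F_0=\Theta+\omega T$.

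The first series converges with all derivatives because $|1-e^{im\omega T}|\ge1/(C|m|)$. For the second, consider the solution with input $h$. By (A1) and variation of constants, the quantities $\phi(t)-\omega t-\Theta$, $r(t)$, $\delta r(t)$, and all their derivatives with respect to $S$ are $O(e^{-\mu t})$. Also $\delta\phi(t)/\delta\phi(0)\ge\frac12$ for small $\delta$. The terms of the second series and their derivatives thus decay exponentially.

Stationarity gives $\mathbb E[U(S_1);S_1\in G]=\mathbb E[U(S_0);S_0\in G]$. Loud steps and entrances into $G$ contribute $O(\sigma^\alpha)$ to the left side. On quiet steps we expand $U\circ F$ to degree $k$ and use (A3), both for the remainder and to restore the full moments of $w$. With $U=\mathcal RA$, the result is

$$\mathbb E[A;G]=\overline A\,\mathbb P(G)+\sum_{j=2}^k\sigma^j\,\mathbb E[\mathcal L_j\mathcal RA;G]+O(\sigma^\alpha).\tag{A12}$$

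Each application of (A12) gains at least two powers of $\sigma$. We iterate it finitely many times, starting from the $A_j$, and use (A10) for $\mathbb P(G)$. This gives $\mathbb E[\mathcal T;G]=T\sum_{j=2}^kQ_j\sigma^j+o(\sigma^\alpha)$, where

$$Q_j=\frac1T\sum_{m\ge0}\ \sum_{\substack{j_0+\dots+j_m=j\\ j_i\ge2}}\overline{\mathcal L_{j_m}\mathcal R\cdots\mathcal L_{j_1}\mathcal R\,A_{j_0}}.\tag{A13}$$

The moments of $\xi$ are polynomials in the cumulants of $L(1)$. With (A10) and (A11), this proves statement (a).

For $j=2,3$ only $m=0$ occurs, and the moments of $\xi$ equal its cumulants. For scalar $L$ these are $\kappa_j\int_0^TK_s^{\otimes j}ds$. Moreover, a pulse delayed by $s$ meets the cycle at phase $\phi+\omega s$, so

$$H\big((\phi,0),K_sb\big)=q_b(\phi+\omega s).\tag{A14}$$

Hence $Q_j$ is $\kappa_j$ times the coefficient of $b^j$ in $\langle q_b\rangle_\phi$, which is Eq. (11).

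## Singular term

To prove (b), we must show $\sigma^{-\alpha}\mathbb E[\Gamma-\mathcal T;G]\to TQ_\alpha$. Let $(b,s)$ refer to the first step, put $\psi=\phi_0+\omega s$, and fix a small $\rho>0$. All events below are intersected with $\{S_0\in G\}$.

*Negligible events.* Suppose $E\in\mathcal F_W$ has probability $o(\sigma^\alpha/\ell)$ and lies within an $\mathcal F_1$-event of probability $O(\sigma^\alpha)$. By (A9) and (A3), for every $x\ge1$,

$$\mathbb E[|\Gamma-\mathcal T|;E]\le C(\ell+x^k)\,\mathbb P(E)+C\sigma^\alpha x^{k-\alpha}+O(\sigma^{\alpha+1}W).$$

The last term accounts for $w_2,\dots,w_W$. Since $x$ is arbitrary, $E$ contributes $o(\sigma^\alpha)$. In particular, the exceptional event in (A4) can be discarded.

*Small jumps.* If (A4) holds and $|b|\le\rho$, then $\|w_1\|\le C\rho$ and the step is quiet. By (A3), such steps contribute at most $C\sigma^\alpha\rho^{k+1-\alpha}$, with $C$ independent of $\rho$.

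*Large jumps.* The event $|b|>\rho$ has probability $O(\sigma^\alpha)$. By (A5), the law of $(b,\psi)$ on it is bounded by $C\sigma^\alpha\nu_\alpha(db)\,d\psi$. Within this event we discard four negligible ones.

1. $Y_0+|z_0|>\sigma^{1/6}$. By independence and Markov's inequality, the probability is $O(\sigma^{\alpha+5/6})$.
2. $\sum_{n=2}^W\|w_n\|>\sigma^{1/6}$. Likewise, the probability is $O(\sigma^{\alpha+5/6}\ell)$.
3. $|b|>\ell^{(1+\alpha)/(2\alpha)}$. The probability is $O(\sigma^\alpha\ell^{-(1+\alpha)/2})=o(\sigma^\alpha/\ell)$.
4. For the exponent only, $|1+\Delta_b'(\psi)|<\sigma^{1/10}$. The probability is at most $C\sigma^\alpha\ell^{-1}$ times the integral of $|q_b|$ over $\{|b|>\rho,\ |q_b|>\ell/10\}$. That integral tends to zero by the assumed absolute convergence.

On the remaining event $|b|=o(\ell)$, because $\alpha>1$. The exponential factors in (A1) and (A2) are therefore $\sigma^{-o(1)}$. Also $\|u_n-K_sb\|_1\le C\sigma^{1/6}$ for $1\le n\le W$. Normalizing $\delta\phi_0=1$, we obtain from (A7), for all these $n$,

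$$\theta_n-\theta_0=\Delta_b(\psi)+O(\sigma^{1/7}),\qquad p_n/p_0=1+\Delta_b'(\psi)+O(\sigma^{1/7}).$$

Equations (A6) and (A2) give $Y_W+|\delta r_W|=O(\sigma^{1/7})$, whereas $|p_W|\ge\sigma^{1/10}/2$. Thus $S_W\in G$, so $\tau\le W$, and $\Gamma=q_b(\psi)+o(1)$ uniformly. By (A14), $\mathcal T=q_b^{[k]}(\psi)+o(1)$ uniformly as well.

The function $q_b-q_b^{[k]}$ is integrable against $\nu_\alpha(db)\,d\psi$. Its expectation over the discarded events is therefore $o(\sigma^\alpha)$, and

$$\mathbb E[\Gamma-\mathcal T;\,G,\ |b|>\rho]=\mathbb E\big[q_b(\psi)-q_b^{[k]}(\psi);\,G,\ |b|>\rho\big]+o(\sigma^\alpha).$$

Equation (A12) with $A=e^{im\phi}$ shows that $\phi_0$ becomes uniformly distributed as $\sigma\to0$. The same holds for $\phi_0+\omega s$ with $s$ independent and uniform on $[0,T]$. The latter variable has a uniformly bounded density, so the convergence extends to integrable test functions. By (A5), the right side equals

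$$\sigma^\alpha T\int_{|b|>\rho}\big\langle q_b-q_b^{[k]}\big\rangle_\phi\,\nu_\alpha(db)+o(\sigma^\alpha).$$

Letting $\sigma\to0$ and then $\rho\to0$ proves statement (b).

## Long-time phase dynamics

Let $1<\alpha<2$, and now take $T=2\pi/\omega$. We use $H=\Theta(X,h+w)-\Theta(X,h)$ for all $w$. For fixed real $y$, put

$$J=\mathbb E\big[e^{iy(\theta_1-\theta_0)}\,\big|\,\mathcal F_0\big]-1=\mathbb E\big[e^{iyH}-1-iy\,\partial_wH(S_0,0)\,w_1\,\big|\,\mathcal F_0\big].$$

For $Y_0\le x$, the last integrand is bounded by $C_x\min(\|w_1\|^2,\|w_1\|)$. Hence $|J|\le C_x\sigma^\alpha$ by (A3).

Suppose $Y_0\le\sigma^{1/6}$. Steps with $|b|\le\rho$, with $|b|>1/\rho$, or violating (A4) contribute at most $C\sigma^\alpha(\rho^{2-\alpha}+\rho^{\alpha-1})+o(\sigma^\alpha)$. On the other steps, $H$ and its linear part converge uniformly to $\Delta_b(\phi_0+\omega s)$ and $\Delta_b^{[1]}(\phi_0+\omega s)$. The integration over $s$ in (A5) now covers exactly one period. Therefore $\sigma^{-\alpha}J\to T\Psi(y)$, uniformly on $Y_0\le\sigma^{1/6}$.

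We also have $\mathbb P(Y_0>\sigma^{1/6})\to0$, $\mathbb P(Y_0>x)\le C(\sigma/x)^\alpha$, and $|J|\le2$. Since $x$ is arbitrary,

$$\mathbb E\big|J-\sigma^\alpha T\Psi(y)\big|=o(\sigma^\alpha).$$

Let $A$ be any $\mathcal F_m$-measurable variable with $|A|\le1$, and put $I_n=\mathbb E[Ae^{iy(\theta_n-\theta_m)}]$ for $n\ge m$. By stationarity,

$$I_{n+1}=\big[1+\sigma^\alpha T\Psi(y)\big]I_n+o(\sigma^\alpha),$$

uniformly in $n$, $m$, and $A$. After $\lfloor t/(T\sigma^\alpha)\rfloor$ steps, $I_n=e^{t\Psi(y)}\,\mathbb EA+o(1)$. The increments of $\theta$ are thus asymptotically independent and have the law (10). Finally, $\phi(t)-\omega t-\theta_{\lfloor t/T\rfloor}\to0$ in probability, uniformly in $t$, because $Y_n$ and $\|w_n\|$ do so. This proves statement (c).
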